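# A short proof of the Schweinberger–Stewart concentration theorem for exponential-family random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweinberger and Stewart proved a concentration theorem for estimators of canonical and curved exponential-family random graphs with local dependence. We give a self-contained proof of about one page, using convexity, Markov's inequality and calculus. The proof does not need the assumption that the neighborhoods have comparable sizes. With that assumption, it improves the exponent by a factor of order $n^2$, where $n$ is the largest neighborhood size. We also repair a gap concerning the existence of the estimator.

## 1. The theorem and previous work

### Setting

We use the setting of Schweinberger and Stewart [SS]. Throughout, $|\cdot|$ is the Euclidean norm.

The nodes are partitioned into $K$ neighborhoods of sizes $n_1,\dots,n_K\ge2$. (A one-node neighborhood contains no edge variable, so it contributes no data and is not counted.) Fix $\alpha\in[0,1]$ and put
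$$
n=\max_k n_k,\qquad N_k=\binom{n_k}{2},\qquad S=\sum_{k=1}^K N_k^\alpha .
$$

Let $X_k$ be the vector of the $N_k$ edge variables in neighborhood $k$. Each edge variable takes values in a countable set. The law of $X=(X_1,\dots,X_K)$ belongs to the exponential family
$$
p_\xi(x)=e^{-\psi(\xi)}\prod_{k=1}^K \nu_k(x_k)\,e^{\langle \xi,\,s_k(x_k)\rangle},
\qquad s(x)=\sum_{k=1}^K s_k(x_k)\in\mathbb R^m. \tag{1}
$$
Here $\nu_k\ge0$, $\psi$ is the log-normalizer, and statistics $s_k$ of lower dimension are padded with zeros. The family is *minimal*: $s(X)$ is not supported on an affine hyperplane. Write $\mu(\xi)=\mathbb E_\xi\, s(X)$.

The model is given by a map $\eta$ from $\Theta\subseteq\mathbb R^q$ to the natural parameter space $\{\psi<\infty\}$. This map is one-to-one on $\operatorname{int}\Theta$. The model is *full* if $\eta$ is onto. The data are generated by $\theta^*\in\operatorname{int}\Theta$, and we put $\eta^*=\eta(\theta^*)$ and $\mu^*=\mu(\eta^*)$.

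Let $B_\epsilon$ be the open ball of radius $\epsilon>0$ about $\theta^*$. Call $\epsilon$ *admissible* if $B_\epsilon\subseteq\operatorname{int}\Theta$. There are two hypotheses.

**(I) Identifiability.** For each admissible $\epsilon$ there are $\gamma(\epsilon),\delta(\epsilon)>0$ such that, for all $\theta\in\Theta$,
$$
\theta\notin B_\epsilon\ \Longrightarrow\ |\eta(\theta)-\eta^*|\ge\gamma(\epsilon)\ \Longrightarrow\ |\mu(\eta(\theta))-\mu^*|\ge\delta(\epsilon)S .
$$

**(L) Smoothness.** There is $A>0$ such that $\|s(x)-s(x')\|_\infty\le A\,n\,d(x,x')$ for all $x,x'$, where $d$ is the Hamming distance.

The estimator of [SS] is the set
$$
\widehat\Theta=\operatorname*{arg\,min}_{\theta\in\Theta} g(\theta),\qquad g(\theta)=|s(X)-\mu(\eta(\theta))| .
$$

Their main theorem [SS, Theorem 1] assumes (I), (L) and comparable neighborhood sizes, meaning $n\le\rho\min_k n_k$ for a constant $\rho$. It states that for each admissible $\epsilon$ there are $\kappa(\epsilon),C>0$ such that
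$$
\mathbb P\big(\widehat\Theta\subseteq B_\epsilon\big)\ \ge\ 1-2\exp\left(-\frac{\kappa(\epsilon)^2\,C\,K}{m\,n^{8-4\alpha}}+\log m\right), \tag{2}
$$
and that in a full model the estimator is unique on this event. The proof in [SS] also asserts that $\widehat\Theta$ is nonempty, with the same probability bound. We treat that assertion too.

### Previous proofs

The proof in [SS] has three stages.

1. It treats the edges as one dependent sequence, bounds its matrix of mixing coefficients, and applies the concentration theorem of Kontorovich and Ramanan [KR].
2. It takes a union bound over the $m$ coordinates of $s$ and uses comparability of the neighborhood sizes.
3. It passes from $s(X)$ to the estimator by the triangle inequality. This stage also uses an auxiliary ball in the mean-value space and the mean-value parametrization theorem [B, Theorem 3.6].

I know of no other proof of the theorem in this generality. Schweinberger [Sc] follows the same route through [KR] to estimate unknown neighborhoods. Stewart and Schweinberger [StS] treat more general dependence with coupling matrices. Stewart [St] and Fischer, Reinert and Xu [FRX] use the independence of the neighborhoods, which is built into the model [SH], to obtain convergence rates and normal approximations. These last three papers concern canonical models with binary edges, under different hypotheses, and do not cover curved models under (I) and (L).

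### The result

**Theorem.** *Assume (I) and (L), with arbitrary neighborhood sizes. Let $\epsilon$ be admissible, and let $G$ be the event $|s(X)-\mu^*|<\delta(\epsilon)S/2$. Then*
$$
\mathbb P(G)\ \ge\ 1-2\exp\left(-\frac{\delta(\epsilon)^2\,S}{4A^2\,m\,n^{6-2\alpha}}\right), \tag{3}
$$
*and the following hold.*

* **(a) Location.** *On $G$ we have $\widehat\Theta\subseteq B_\epsilon$. Moreover, every minimizing sequence for $g$ eventually lies in $B_\epsilon$.*
* **(b) Existence.** *Suppose that the model is full, or that $\overline B_\epsilon\subseteq\Theta$ and $\eta$ is continuous on $\overline B_\epsilon$. Then $\widehat\Theta\ne\emptyset$ on $G$.*
* **(c) Uniqueness.** *If the model is full, then for every value of $X$ the set $\widehat\Theta$ has at most one point in $\operatorname{int}\Theta$.*

**This contains [SS, Theorem 1].** We have $S\ge K$ and $6-2\alpha\le8-4\alpha$. So (3) and (a) give (2) with
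$$
\kappa(\epsilon)=\delta(\epsilon),\qquad C=\frac1{4A^2},
$$
even without the term $\log m$. Part (c) gives the uniqueness statement.

Part (b) adds existence for every full model and for every model with $\eta$ continuous on $\operatorname{int}\Theta$. In the latter case, if $\epsilon$ is the largest admissible radius, apply the theorem to $\epsilon/2$. For non-full models with discontinuous $\eta$, the existence assertion in [SS] is false in general, as Section 3 shows.

**What is new.** The main contribution is the short proof. It uses no mixing coefficients, no concentration theorem for dependent variables, no union bound and no mean-value parametrization theorem. The one concentration inequality it needs is proved below.

The statement is also stronger. Comparable sizes are not needed for (2). If $n\le\rho\min_k n_k$ does hold, then $N_k\ge n_k^2/4$ gives $S\ge Kn^{2\alpha}/(4\rho^2)$, and therefore
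$$
\mathbb P\big(\widehat\Theta\subseteq B_\epsilon\big)\ \ge\ 1-2\exp\left(-\frac{\delta(\epsilon)^2\,K}{16\rho^2A^2\,m\,n^{6-4\alpha}}\right).
$$
Thus $n^{8-4\alpha}$ in (2) improves to $n^{6-4\alpha}$.

## 2. The proof

We begin with Hoeffding's inequality for vectors. It is a special case of [P, Theorem 3.5]; see also [KS, JS]. The proof combines Hoeffding's chord bound [H] with the function $\cosh|\cdot|$ used in [PS, P]. I claim no novelty for the lemma.

**Lemma.** *Let $Y_1,\dots,Y_K$ be independent mean-zero random vectors in $\mathbb R^m$ with $|Y_k|\le b_k$, and let $V=\sum_k b_k^2>0$. Then for all $t>0$,*
$$
\mathbb P\big(|Y_1+\dots+Y_K|\ge t\big)\le 2e^{-t^2/(2V)} .
$$

*Proof.* Fix $v\in\mathbb R^m$, and let $Y$ have mean zero with $|Y|\le b$. The variable
$$
U=|v|^2+2\langle v,Y\rangle+b^2\ \ge\ |v+Y|^2
$$
lies in the interval $[(|v|-b)^2,(|v|+b)^2]$, and its mean is the midpoint. The function $\cosh\sqrt u=\sum_{j\ge0}u^j/(2j)!$ is increasing and convex on $[0,\infty)$. Bounding it by its chord over that interval gives
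$$
\mathbb E\cosh|v+Y|\ \le\ \mathbb E\cosh\sqrt U\ \le\ \frac{\cosh(|v|-b)+\cosh(|v|+b)}2\ =\ \cosh|v|\,\cosh b .
$$
For $\lambda>0$, apply this to $\lambda Y_K,\dots,\lambda Y_1$ in turn, each time conditioning on the summands of smaller index. Since $\cosh b\le e^{b^2/2}$,
$$
\mathbb E\cosh\big(\lambda|Y_1+\dots+Y_K|\big)\le\prod_k\cosh(\lambda b_k)\le e^{\lambda^2V/2}.
$$
Markov's inequality and $\cosh(\lambda t)\ge e^{\lambda t}/2$ bound the probability by $2e^{\lambda^2V/2-\lambda t}$. Take $\lambda=t/V$. ∎

**Proof of the Theorem.** Put $r=\delta(\epsilon)S/2$, so that $G=\{g(\theta^*)<r\}$.

*The bound (3).* By (1), the vectors $Y_k=s_k(X_k)-\mathbb E\,s_k(X_k)$ are independent, and their sum is $s(X)-\mu^*$. Two graphs that differ only in neighborhood $k$ are at Hamming distance at most $N_k$. Hence (L) gives
$$
|s_k(x_k)-s_k(x_k')|\le b_k:=A\sqrt m\,nN_k .
$$
Averaging over $x_k'$ shows that $|Y_k|\le b_k$. Since $N_k^{2-\alpha}\le (n^2/2)^{2-\alpha}\le n^{4-2\alpha}/2$,
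$$
V=A^2mn^2\sum_k N_k^2\ \le\ \tfrac12A^2m\,n^{6-2\alpha}S .
$$
The Lemma with $t=r$ now gives (3).

*(a)* On $G$, hypothesis (I) and the triangle inequality give
$$
g(\theta)\ \ge\ 2r-g(\theta^*)\ >\ r\ >\ g(\theta^*)\qquad\text{whenever }|\eta(\theta)-\eta^*|\ge\gamma(\epsilon). \tag{4}
$$
By (I), this applies to every $\theta\in\Theta\setminus B_\epsilon$, which proves (a).

*(b)* Each $s_k$ is bounded, as shown above. So $\psi$, being finite at $\eta^*$, is finite on all of $\mathbb R^m$. Termwise differentiation shows that $\psi$ is smooth, with $\nabla\psi=\mu$ and $\nabla^2\psi(\xi)=\operatorname{Cov}_\xi s(X)$.

If $\eta$ is continuous on $\overline B_\epsilon$, minimize $g$ over this compact ball. If the model is full, minimize $|s(X)-\mu(\xi)|$ over the compact ball $|\xi-\eta^*|\le\gamma(\epsilon)$, and write a minimizer as $\eta(\theta)$. On $G$, inequality (4) shows that points outside either ball do worse than its center. So the minimum found is global.

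*(c)* Let the model be full and let $\theta\in\widehat\Theta$. Then $\xi=\eta(\theta)$ minimizes $|s(X)-\mu(\xi)|^2$ over $\mathbb R^m$, so
$$
\nabla^2\psi(\xi)\,\big(\mu(\xi)-s(X)\big)=0 .
$$
By minimality, $\nabla^2\psi$ is positive definite everywhere. Hence $\nabla\psi(\xi)=s(X)$, and this equation has at most one solution because $\psi$ is strictly convex. Since $\eta$ is one-to-one on $\operatorname{int}\Theta$, part (c) follows. ∎

## 3. Why existence needs a hypothesis

This section is not needed for the proof above. The argument in [SS] infers that $\widehat\Theta\ne\emptyset$ from the fact that a minimizer must fit at least as well as $\theta^*$. That fact does not show that the infimum is attained.

**Proposition.** *There is a sequence of models, indexed by $K$, that satisfies all hypotheses of [SS, Theorem 1] with $m,n,A,\gamma,\delta$ independent of $K$, and for which $\mathbb P(\widehat\Theta=\emptyset)\to1$.*

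*Proof.* Let each neighborhood have two nodes and one binary edge variable, with $\nu_k=1$ and $s_k(x_k)=x_k$. Then $m=1$, $n=2$, $S=K$, and (L) holds with $A=1/2$. Take $\Theta=(0,\frac12)$ and an irrational $\theta^*\in\Theta$. Define
$$
\pi(\theta)=\begin{cases}\theta,&\theta\text{ irrational},\\ \theta+\frac12,&\theta\text{ rational},\end{cases}
\qquad\qquad \eta(\theta)=\log\frac{\pi(\theta)}{1-\pi(\theta)} .
$$
The map $\eta$ is one-to-one, and $\mu(\eta(\theta))=K\pi(\theta)$.

An admissible $\epsilon$ satisfies $\epsilon\le\frac12-\theta^*$. Hence $|\theta-\theta^*|\ge\epsilon$ implies $|\pi(\theta)-\pi(\theta^*)|\ge\epsilon$. The logit function is a homeomorphism from $(0,1)$ to $\mathbb R$, so (I) holds with $\gamma$ and $\delta$ independent of $K$.

Now $g(\theta)=K|\bar X-\pi(\theta)|$, where $\bar X=s(X)/K$ is rational. The range of $\pi$ contains every irrational number in $[0,\frac12]$ and no rational one. So whenever $\bar X\le\frac12$, the infimum of $g$ is $0$ and is not attained. By the law of large numbers, this event has probability tending to $1$. ∎

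Thus nonemptiness cannot be added to the event in (2), with constants independent of $K$, without a condition such as the one in (b). The statement about minimizing sequences in (a) holds with no such condition.
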